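\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[$G$-monopole invariants by a change of variables]{$G$-monopole invariants of connected sums by a linear change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on $M\#\cdots\#M\#N$, permuting the copies of $M$ freely and transitively, where $N$ has $b_2^+=0$ and an invariant metric of positive scalar curvature. We give a short proof of Sung's theorem expressing the $G$-monopole invariant of the sum by the Seiberg-Witten invariant of $M$.

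When $N$ is made small, an explicit linear change of variables turns the invariant equations on the sum into a small perturbation of the equations on $M$. No gluing theorem is used. The formula is obtained over $\Z$, and we correct the normalization of the one-dimensional classes in it.
\end{abstract}
\maketitle

\section{Introduction}

On a closed oriented Riemannian 4-manifold with a Spin$^c$ structure, the Seiberg-Witten invariant counts solutions of a generic perturbation of
$$D_A\phi=0,\qquad F_A^+=\phi\otimes\phi^*-\tfrac12|\phi|^2\,\mathrm{Id}.$$
It vanishes on a connected sum of two manifolds with $b_2^+>0$. The stable cohomotopy refinement of Bauer and Furuta \cite{BF,Ba} survives on some such sums. If a finite group $G$ acts, another option is to count only the invariant solutions. This leads to Ruan's \emph{$G$-monopole invariant} $SW^G$ \cite{Ru}, which Sung \cite{S1} computed modulo 2 for the sums below. Our purpose is to give a direct proof of his result, in the following form.

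\begin{thm}\label{main}
Let $M$ and $N$ be smooth closed oriented connected 4-manifolds with $b_2^+(M)>1$ and $b_2^+(N)=0$. Let a group $G$ of order $k$ act smoothly and effectively on $N$, preserving the orientation and a metric of positive scalar curvature. Let $\s$ be a Spin$^c$ structure on $M$, and $\s_N$ an equivariant one on $N$ with $c_1^2(\s_N)=-b_2(N)$. Form $(\bar M_k,\bar\s)$ by attaching $k$ copies of $(M,\s)$ to $(N,\s_N)$ along a free orbit, and lift the resulting action to $\bar\s$ in any way.

Let $\Lambda\subset H^1(N;\Z)^G$ be the lattice of classes of invariant maps $N\to S^1$, and let $\gamma_1,\dots,\gamma_\nu\in H_1(N;\R)$ be dual to a basis of $\Lambda$. Then, with a sign independent of $\alpha$,
$$SW^G_{\bar M_k,\bar\s}(\alpha\wedge\gamma_1\wedge\cdots\wedge\gamma_\nu)=\pm SW_{M,\s}(\alpha)$$
for all $\alpha\in\Z[U]\otimes\wedge^*(H_1(M;\Z)/\mathrm{torsion})$. In particular $SW^G_{\bar M_k,\bar\s}$ is nontrivial modulo 2 whenever $SW_{M,\s}$ is.
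\end{thm}

Sung assumes that the action on $N$ has a fixed point or is free. We need neither assumption, but the choice of the $\gamma_i$ calls for a comment. If there is a fixed point, or if $\nu=0$, they can be taken in $H_1(N;\Z)$, and we recover \cite[Theorem 1.1]{S1} as it stands. If the action is free, they can be taken to be integral classes of $N/G$. This agrees with the proof in \cite{S1}, which treats free actions by passing to the quotient. If instead one allows only integral classes of $\bar M_k$ itself, as the definition in \cite{S1} literally does, then the mod 2 statement is false for some free actions. Corollary \ref{integral} says exactly when it holds, and Section 4 gives a counterexample.

The proof in \cite{S1} takes the gluing theory of monopoles on manifolds with cylindrical ends as known. It describes the whole moduli space of $\bar M_k$, makes the gluing map equivariant, and decides which fixed points are invariant solutions, first for cyclic groups and then in general. Related results have since been obtained from equivariant Bauer-Furuta invariants by Sung \cite{S2} and, for $b_1=0$, by Baraglia \cite{Bar}. That route rests on finite-dimensional approximation and on Bauer's neck-stretching theorem \cite{Ba}; see also \cite{To}. For trivial $G$ the theorem is a case of the generalized blow-up formula; see \cite{KMT,Fr}.

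We use none of these results. We shrink $N$ to size $\eps$ and write down a linear operator, (\ref{J}) below, which identifies the invariant configurations on $\bar M_k$ modulo gauge with those on $M$ times a torus. In these coordinates the two Seiberg-Witten maps differ by $O(\eps^{1/3})$, and the implicit function theorem finishes the proof. All elliptic estimates are made on the fixed closed manifolds $M$ and $N$.

Several ingredients are borrowed. Comparing monopole maps rather than moduli spaces is the viewpoint of \cite{BF,Ba}. Patching right inverses over a conformal connected sum in $L^p$ norms comes from instanton theory \cite[Chapter 7]{DK}. Collapsing one summand is familiar in spectral geometry \cite{AT}. Lemma \ref{metric} combines flattening near a point, as in \cite{Ko}, with a modified scalar curvature, as in \cite{GLe}.

\section{The $G$-monopole invariant}

Let a finite group $G$ act on a closed oriented Riemannian 4-manifold $(Y,g)$ and on a Spin$^c$ structure with spinor bundles $W_\pm$. Fix an invariant connection $A_0$ on $\det W_+$. A configuration $x=(a,\phi)$ consists of an imaginary 1-form, standing for the connection $A=A_0+2a$, and a section of $W_+$. A gauge transformation $u$ sends it to $(a-u^{-1}du,u\phi)$. Put
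$$Lx=(2d^+a,\ D_{A_0}\phi),\qquad Q(x)=(-q(\phi),\ a\cdot\phi),$$
where $q(\phi)$ is the self-dual form acting on $W_+$ as $\phi\otimes\phi^*-\frac12|\phi|^2\mathrm{Id}$. For a smooth imaginary self-dual form $\eta$, the perturbed equations are
\begin{equation}\label{SW}
Lx+Q(x)=\eta .
\end{equation}

We take $x\in L^3_1$ and $u\in L^3_2$, and write $\|\cdot\|$ for the $L^3_1$ norm and $\|\cdot\|_p$ for the $L^p$ norm. The space $L^3_1$ embeds in $L^{12}$, and compactly in $L^6$, so $Q:L^3_1\to L^3$ is smooth and compact. Solutions are smooth in Coulomb gauge, so this choice of norms gives the usual moduli spaces.

Let $\B^*_{Y,G}$ be the space of invariant configurations with $\phi\ne0$ modulo invariant gauge transformations. If $b_2^+(Y)^G>1$ and $\eta$ is invariant and generic, the solutions form a compact oriented manifold $\mathfrak X\subset\B^*_{Y,G}$, and by definition
$$SW^G_Y(\alpha)=\langle\mu(\alpha),[\mathfrak X]\rangle .$$
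The usual cobordism argument shows that any invariant metric, and any invariant $\eta$ for which all invariant solutions are irreducible and regular, may be used \cite{Ru}. For trivial $G$ we write $\B^*_Y$, $\mathfrak M$ and $SW_Y$; see \cite{Mo}.

The map $\mu$ is multiplicative, and $\mu(U)$ is the Chern class of the base point fibration. For $\gamma\in H_1(Y;\Z)$, the class $\mu(\gamma)$ is the pull-back of the generator of $H^1(S^1;\Z)$ by
\begin{equation}\label{hol}
[a,\phi]\longmapsto\exp\int_Ya\wedge\zeta_\gamma ,
\end{equation}
where $\zeta_\gamma$ is a closed 3-form Poincar\'e dual to $\gamma$. This is the usual holonomy class. The map (\ref{hol}) is defined on $\B^*_{Y,G}$ for every real class $\gamma$ that pairs integrally with all invariant maps $Y\to S^1$. We call such classes \emph{admissible}. For a free action, admitting them amounts to using all the $\mu$-classes of $Y/G$.

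\begin{lem}\label{lattice}
In Theorem \ref{main}, the index $m=[H^1(N;\Z)^G:\Lambda]$ is finite, so $\nu=\dim H^1(N;\R)^G$. If the action has a fixed point, then $m=1$.
\end{lem}
\begin{proof}
Represent an invariant class by $u:N\to S^1$ with $u^{-1}du$ harmonic for an invariant metric. The product of the $k$ translates of $u$ is invariant and represents $k$ times the class. Each translate is a constant multiple of $u$, and at a fixed point one sees that the constant is 1.
\end{proof}

We shall use three standard facts \cite{DK,Hi,Mo}. First, $d^+:L^3_1\to L^3$ has the closed forms as its kernel and has closed image of codimension $b_2^+$. The operator $D_{A}$ is Fredholm of complex index $(c_1^2-\mathrm{sign})/8$. Moreover
\begin{equation}\label{ell}
\|a\|\le C\|d^+a\|_3\ \ \text{for coexact }a,\qquad
\|\phi\|\le C(\|D_{A_0}\phi\|_3+\|\phi\|_6).
\end{equation}
Second, we have the Weitzenb\"ock formula
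$$D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14s_g+\tfrac12F_A^+.$$
Its zeroth order term is at least $\frac14\sigma(g,A)$, where
$$\sigma(g,A):=s_g-2|F_A^+|_g$$
and $|F_A^+|_g$ is the operator norm on $W_+$. Third, under a conformal change $g'=w^2g$ the operator $d^+$ is unchanged, Clifford multiplication by 2-forms is multiplied by $w^{-2}$, and, with $\Delta=d^*d$,
\begin{equation}\label{conf}
\begin{aligned}
D'_A(w^{-3/2}\phi)&=w^{-5/2}D_A\phi,\\
\sigma(g',A)&=w^{-3}\bigl(6\Delta_g+\sigma(g,A)\bigr)w .
\end{aligned}
\end{equation}

\section{The $G$-monopole invariant of the connected sum}

Let $O\subset N$ be the free orbit and put $M'=G\times M$. We identify invariant objects on $M'$ with objects on $M$. Since $G$ permutes the necks freely, any lift of the action to $\bar\s$ can be cut along the necks and extended over balls. It is therefore obtained by gluing $G\times\s$ to $\s_N$, with \emph{some} lift on $\s_N$, and we use that lift from now on. The choice of gluing isomorphism does not matter, because $\mathrm{Map}(S^3,S^1)$ is connected.

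\begin{lem}\label{metric}
There are an invariant metric $g_N$ and an invariant connection $A_N$ on $\det\s_N$ such that $\sigma(g_N,A_N)>0$, and such that near $O$ the metric is conformally flat and the connection is flat.
\end{lem}
\begin{proof}
Start with the given metric $g$. As $b_2^+(N)=0$, there is a connection with $F^+=0$, which we average over $G$. In normal coordinates $z$ and radial gauge at a point of $O$, the metric is Euclidean up to $O(|z|^2)$ and the connection form is $O(|z|)$. Cut off these two terms, equivariantly, inside balls of radius $\rho$.

The resulting $g_\rho$ and $A_\rho$ are flat near $O$, and $g_\rho\to g$ uniformly. The function $\sigma(g_\rho,A_\rho)$ is bounded independently of $\rho$ and equals $s_g$ outside the balls. So it has a smooth invariant minorant $\tau_\rho$ with $\tau_\rho\to s_g$ in $L^2$. Since $s_g>0$ and $L^2_1\subset L^4$, the operator $6\Delta_{g_\rho}+\tau_\rho$ is positive definite for small $\rho$. Its first eigenfunction $w>0$ is invariant. By (\ref{conf}) we may take $g_N=w^2g_\rho$ and $A_N=A_\rho$.
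\end{proof}

At the points of $O$ choose, equivariantly, conformal quaternionic coordinates $z$ defined for $|z|<3$, with $A_N$ flat there, and put $y=z^{-1}$. On $N\setminus O$ write $g_N=w_0^2h$, where $h$ is invariant and equals $|dy|^2$ on the $k$ \emph{ends} $\{|y|>\frac12\}$. On the ends, $w_0$ is $|y|^{-2}$ times a smooth function of $z$. The function $\sigma(h,A_N)$ has compact support, and $(6\Delta_h+\sigma(h,A_N))w_0>0$ by (\ref{conf}). After multiplying $g_N$, and hence $w_0$, by a large constant, we therefore have
\begin{equation}\label{super}
\bigl(6\Delta_h+\sigma(h,A_N)\bigr)(1+w_0)\ge0 .
\end{equation}
Let $K\subset N\setminus O$ be the compact complement of the sets $\{|y|>1\}$.

On $M$ choose a metric and a reference connection that are flat near a closed ball $B_3$ of radius 3, with coordinate $\xi$ and $r=|\xi|$. Choose $\eta$ so that all solutions on $M$ are irreducible and regular. For small $\eps>0$, replace the $k$ balls $B_\eps$ in $M'$ by
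$$K_\eps=(K,\eps^2h),\qquad\text{attached by }\xi=\eps y.$$
This gives a model $X$ of $\bar M_k$ with an invariant metric $g_\eps$ and an invariant reference connection $A_0$. The region $r>\eps/2$ is common to $X$ and $M'$, while $K_\eps\cup\{r<3\}$ is an open subset of $(N\setminus O,\eps^2h)$. Note that $b_2^+(X)^G=b_2^+(M)>1$.

We need two invariant cut-off functions with values in $[0,1]$. The function $\beta$, on both $M'$ and $X$, is supported in $r>\eps/2$, equals 1 for $r\ge\eps$, and has $|d\beta|\le C/\eps$. The function $\chi$ on $X$ equals 1 on $K_\eps\cup\{r\le1\}$, equals 0 for $r\ge2$, and is independent of $\eps$ in between. On $X$ we use the perturbation $\beta\eta$. Throughout, $\eps$ is sufficiently small, and constants $C$ depend neither on $\eps$ nor on the parameter $\theta$ introduced below.

\begin{thm}\label{moduli}
Let $T$ be the torus $H^1(N;\R)^G/\Lambda$. There is a diffeomorphism $\B^*_M\times T\to\B^*_{X,G}$ under which
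\begin{enumerate}
\item $\mu(U)$ and $\mu(\ell)$, for $\ell\in H_1(M;\Z)$ in any copy of $M$, are the corresponding classes of $\B^*_M$;
\item $\mu(\gamma)$, for admissible $\gamma\in H_1(N;\R)$, is the class $\langle\cdot,\gamma\rangle$ in $\mathrm{Hom}(\Lambda,\Z)=H^1(T;\Z)$;
\item the moduli space $\mathfrak X$ is regular, contains no reducibles, and is isotopic to $\mathfrak M\times T$. The orientations agree up to one overall sign.
\end{enumerate}
\end{thm}

The proof takes four lemmas. We first fix the gauge. Let $V$ be a space of closed imaginary 1-forms on $M$ that vanish on $B_3$, mapping isomorphically onto $H^1(M;i\R)$. Put
$$\C=V\oplus\{\text{coexact forms}\}\oplus L^3_1(W_+),\qquad
\Gamma=\{u:M\to S^1\mid u^{-1}du\in V\}.$$
Then $\B_M^*=\{x\in\C\mid\phi\neq0\}/\Gamma$. Elements of $\Gamma$ are constant on $B_3$, so they are also invariant gauge transformations of $X$.

Similarly, let $V_N$ be a space of invariant closed imaginary 1-forms on $N$ that vanish on the ends, mapping isomorphically onto $H^1(N;i\R)^G$. Multiplying by $2\pi i$, we view $\Lambda$ as a lattice in $V_N$, so that $T=V_N/\Lambda$. For $\lambda\in\Lambda$ there is a unique invariant $u_\lambda:N\to S^1$ that equals 1 on the ends and has $u_\lambda^{-1}du_\lambda=-\lambda$. It extends by 1 to $X$. We have $V\oplus V_N\cong H^1(X;i\R)^G$, and
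\begin{equation}\label{group}
\{u:X\to S^1\text{ invariant}\mid u^{-1}du\in V\oplus V_N\}=\Gamma\times\Lambda .
\end{equation}
For $\theta\in V_N$ put $D_\theta=D_{A_0+2\theta}$ and $L_\theta=(2d^+,D_\theta)$, on $X$ or on $N$. Call a family $E_\theta$ of linear operators \emph{natural} if it is smooth in $\theta$ and $G$-equivariant, and if it is the direct sum of an operator on forms independent of $\theta$ and a complex linear operator on spinors. In identities between such operators, $u_\lambda$ denotes multiplication of the spinor component. For example, $L_{\theta+\lambda}u_\lambda=u_\lambda L_\theta$.

The first lemma identifies the targets of the two Seiberg-Witten maps, which are the $L^3$ sections of $i\Lambda^2_+\oplus W_-$. No continuity is required of such sections, so the topology of $K$ plays no role.

\begin{lem}\label{target}
There is a natural family of isometric isomorphisms $I_\theta:L^3(M')\to L^3(X)$ with $I_{\theta+\lambda}=u_\lambda I_\theta$. It is the identity over $r\ge\eps$, and it maps the sections over $G\times B_\eps$ onto those over $K_\eps$.
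\end{lem}
\begin{proof}
The action is free off a null set, so up to a null set $K_\eps=G\times E$ for a Borel set $E$. Any two atomless standard Borel probability spaces are isomorphic \cite[Theorem 17.41]{Ke}. Hence there is a Borel isomorphism $B_\eps\to E$ that multiplies volume by a constant. Using measurable orthonormal frames, rescaling, and extending equivariantly, we get $I_0$. For a basis $\lambda_i$ of $\Lambda$, choose bounded measurable invariant logarithms $f_i$ of $u_{\lambda_i}$ that vanish outside $K_\eps$. For $\theta=\sum t_i\lambda_i$, let $I_\theta$ be $I_0$ followed by multiplication of spinors by $\exp\sum t_if_i$.
\end{proof}

Next, an error supported in $K_\eps$ can be removed at small cost.

\begin{lem}\label{core}
There is a natural family $R_\theta:L^3(K_\eps)\to L^3_1(X)$, with values supported in $\mathrm{supp}\,\chi$, such that $R_{\theta+\lambda}u_\lambda=u_\lambda R_\theta$ and
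$$\|R_\theta f\|_6+\|L_\theta R_\theta f-f\|_3\le C\eps^{1/3}\|f\|_3 .$$
\end{lem}
\begin{proof}
On $(N,g_N)$ the operator $D_\theta$ is injective, because $\sigma(g_N,A_N)>0$. Its index is $(c_1^2(\s_N)+b_2(N))/8=0$, so it is invertible. Also $d^+$ maps the coexact forms isomorphically onto the self-dual forms. Together these give a right inverse $L^3\to L^3_1$ of $L_\theta$. If $f$ is supported in $K$, interior estimates for the elliptic operator $L_\theta\oplus d^*$ bound the solution pointwise by $C\|f\|_3$ on $\{|y|\ge2\}$. The constants are uniform in $\theta$, since $T$ is compact.

Transfer this right inverse to the metric $h$ by conformal covariance, and call it $P_\theta$. Pointwise norms of 1-forms are multiplied by $w_0$, and those of spinors by $w_0^{3/2}$. So on $(N\setminus O,h)$,
$$\|P_\theta f\|_6\le C\|f\|_3,\qquad |P_\theta f|\le C|y|^{-2}\|f\|_3\quad(|y|\ge2).$$
On passing to $\eps^2h$, a right inverse of a first order operator gains a factor $\eps$, and an $L^p$ norm gains a factor $\eps^{4/p}$. The estimates become
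$$\|P_\theta f\|_6\le C\eps^{1/3}\|f\|_3,\qquad |P_\theta f|\le C\eps^{5/3}\|f\|_3\quad(1\le r\le2).$$
Set $R_\theta=\chi P_\theta$. Then $L_\theta R_\theta f-f$ is bounded pointwise by $C|d\chi||P_\theta f|$, which proves the lemma.
\end{proof}

We can now define the change of variables. For $x\in L^3_1(M')$ put
\begin{equation}\label{J}
J_\theta x=\beta x+R_\theta e,\qquad e=I_\theta Lx-L_\theta(\beta x).
\end{equation}
This is a natural family. The section $e$ is supported in $K_\eps$ and depends only on the restriction of $x$ to $G\times B_\eps$. Since $\theta=0$ on $\mathrm{supp}\,\beta$,
$$\|e\|_3\le C\bigl(\|Lx\|_3+\|d\beta\|_4\|x\|_{12}\bigr)\le C\|x\| .$$
Now $L_\theta J_\theta x-I_\theta Lx=L_\theta R_\theta e-e$. Hence Lemma \ref{core} and H\"older's inequality give
\begin{equation}\label{key}
\|L_\theta J_\theta x-I_\theta Lx\|_3+\|J_\theta x-\beta x\|_6+\|x\|_{L^6(G\times B_\eps)}\le C\eps^{1/3}\|x\| .
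\end{equation}
Inserting this in the estimates (\ref{ell}) on $M'$ and absorbing the small terms, we obtain
\begin{equation}\label{inj}
\begin{aligned}
\|a\|&\le C\|d^+J_\theta a\|_3\qquad\text{for coexact }a,\\
\|\phi\|&\le C\bigl(\|D_\theta J_\theta\phi\|_3+\|J_\theta\phi\|_6\bigr).
\end{aligned}
\end{equation}

\begin{lem}\label{chart}
The map $\Psi(x,\theta)=J_\theta x+(\theta,0)$ on $\C\times V_N$ induces a diffeomorphism $\B^*_M\times T\to\B^*_{X,G}$, which satisfies (1) and (2) of Theorem \ref{moduli}.
\end{lem}
\begin{proof}
For the moment we do not restrict to invariant sections. Let $\mathcal E'\subset L^3_1(M')$ consist of the pairs $(a,\phi)$ with $a$ coexact, and let $\mathcal E$ be $L^3_1(X)$ modulo closed forms. The operators $L$ on $\mathcal E'$ and $L_\theta$ on $\mathcal E$ are Fredholm. They have the same index, because $X$ and $M'$ have the same $b_2^+$ and the same $c_1^2-\mathrm{sign}$. By (\ref{key}), the operator $I_\theta^{-1}L_\theta J_\theta$ is close to $L$ in norm, so it too is Fredholm of this index. Hence $J_\theta:\mathcal E'\to\mathcal E$ is Fredholm of index zero. It is injective by (\ref{inj}), so it is an isomorphism. Being equivariant, it is also an isomorphism on invariant parts.

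For $v\in V$ we have $J_\theta v=v$. It follows that $\Psi$ is a diffeomorphism onto a closed linear complement of the invariant exact forms in the space of invariant configurations. This complement meets every invariant gauge orbit. Its closed forms are $V\oplus V_N$, so the remaining gauge group is (\ref{group}). Each $u\in\Gamma$ is constant on $B_3$, and $u_\lambda=1$ on $\mathrm{supp}\,\beta$. Therefore (\ref{J}) gives
$$\Psi(ux,\theta+\lambda)=(uu_\lambda)\,\Psi(x,\theta)$$
for the gauge action, and $\Psi$ descends to the required diffeomorphism.

Take the base point $o$ in $M\setminus B_3$. The base point fibration is associated with the character $u\mapsto u(o)$ of $\Gamma\times\Lambda$, which is trivial on $\Lambda$. This identifies $\mu(U)$. The 1-form of $\Psi(x,\theta)$ is $v+\theta+J_\theta a$, where $v\in V$, and where $a$ is coexact and unchanged by $\Gamma\times\Lambda$. Scaling $a$ to zero deforms (\ref{hol}) to $\exp\langle v+\theta,\gamma\rangle$, and the same deformation applies on $M$. This identifies the one-dimensional classes.
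\end{proof}

In these coordinates, the equations on $M$ and the invariant equations on $X$ are the vanishing of the maps $\C\to L^3(M)$ given by
\begin{align*}
\F(x)&=Lx+Q(x)-\eta,\\
\F_\theta(x)&=I_\theta^{-1}\bigl(L_\theta J_\theta x+Q(J_\theta x)-\beta\eta\bigr).
\end{align*}
Both are $\Gamma$-equivariant, and $\F_{\theta+\lambda}=\F_\theta$. The difference $\F_\theta-\F$ is a polynomial of degree two in $x$, and its three terms have norm $O(\eps^{1/3})$. For the constant term this is clear, and for the linear term it is (\ref{key}). For the quadratic term use (\ref{key}) again: over $r\ge\eps$ the difference $J_\theta x-x$ is $O(\eps^{1/3})\|x\|$ in $L^6$, and so are $J_\theta x$ over $K_\eps$ and $x$ over $B_\eps$. Thus
\begin{equation}\label{close}
\F_\theta\to\F\ \text{ in $C^1$ on bounded sets as $\eps\to0$, uniformly in $\theta$.}
\end{equation}
It remains to keep the zeros in a bounded set.

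\begin{lem}\label{bound}
Every zero of $\F_\theta$ is $\Gamma$-equivalent to one with $\|x\|\le C$.
\end{lem}
\begin{proof}
Put $w=1+\chi w_0$ and $g'=w^2g_\eps$ on $X$. Then $1\le w\le C$. Where $\chi=1$ we have $\sigma(g',A_0)\ge0$, by (\ref{conf}) and (\ref{super}). Elsewhere $g_\eps$ and $A_0$ are independent of $\eps$, and $w$ is bounded in $C^2$, since $w_0$ is $\eps^2r^{-2}$ times a fixed smooth function of $\eps\xi^{-1}$. So $\sigma(g',A_0)\ge-C$ on $X$.

Let $x=(a,\phi)$ be a zero, and let $A$ be the connection of $\Psi(x,\theta)$. In a smooth gauge, $\psi=w^{-3/2}J_\theta\phi$ satisfies
$$D'_A\psi=0,\qquad F_A^+=F_{A_0}^++\beta\eta+w\,q'(\psi),$$
where primes refer to $g'$. At a nonzero maximum of $|\psi|$, the Weitzenb\"ock formula gives
$$w|\psi|^2\le-\sigma(g',A_0)+2|\beta\eta|_{g'}\le C.$$
Hence $|J_\theta\phi|\le C$. The volume of $X$ is bounded, so the curvature equation bounds $\|d^+J_\theta a\|_3$. By (\ref{inj}), the coexact part of $a$ is bounded. An element of $\Gamma$ moves the $V$-part of $a$ into a fixed compact set, and then $\|J_\theta a\|_6\le C$ by (\ref{key}). Finally $D_\theta J_\theta\phi=-J_\theta a\cdot J_\theta\phi$ is bounded in $L^3$, and (\ref{inj}) bounds $\|\phi\|$.
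\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Only (3) is left. The map $\F$ is a linear Fredholm map plus a compact map, so it is proper on closed bounded sets. By Lemma \ref{bound} and (\ref{close}), any sequence of zeros of maps $\F_\theta$ with $\eps\to0$ has a subsequence converging modulo $\Gamma$ to a zero of $\F$. So for small $\eps$ all zeros lie in any prescribed neighborhood of $\mathfrak M$ in $\B_M^*$. In particular they are irreducible.

Regard $\F$ and $\F_\theta$ as sections of a Banach bundle over $\B^*_M$. Take a tubular neighborhood of the compact submanifold $\mathfrak M$, using $L^2$-orthogonal complements as normal spaces. By regularity, the derivative of $\F$ along each normal disc is invertible at the center. Fix the discs small enough and apply the implicit function theorem, using (\ref{close}). For small $\eps$, all $\theta$ and all $t\in[0,1]$, the section
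$$(1-t)\F+t\F_\theta$$
has exactly one zero in each disc. This zero is nondegenerate along the disc, and it depends smoothly on $t$, $\theta$ and the center. So $\mathfrak X$ is regular, and $t$ parametrizes an isotopy from $\mathfrak M\times T$ to $\mathfrak X$.

The orientations at $t=0$ and $t=1$ come from trivializations of the determinant line of the linearized equations over all of $\C\times V_N$. By (\ref{key}) and the compactness of $Q$, the interpolating maps are Fredholm everywhere. So this line extends over the contractible space $[0,1]\times\C\times V_N$. The isotopy therefore preserves the orientation on every component or reverses it on every component.
\end{proof}

The last assertion confirms the conjecture on orientations made in \cite[Section 3]{S1}, for the present identification of moduli spaces. We can now compute the whole invariant. Theorem \ref{main} is the case in which the determinant below is 1.

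\begin{thm}\label{formula}
Let $\lambda_1,\dots,\lambda_\nu$ be a basis of $\Lambda$, and let $\gamma_1,\dots,\gamma_n\in H_1(N;\R)$ be admissible. With $\alpha$ as in Theorem \ref{main} and one overall sign,
$$SW^G_{\bar M_k,\bar\s}(\alpha\wedge\gamma_1\wedge\cdots\wedge\gamma_n)=
\begin{cases}\pm\det\bigl(\langle\lambda_i,\gamma_j\rangle\bigr)\,SW_{M,\s}(\alpha)&\text{if }n=\nu,\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}
\begin{proof}
By Theorem \ref{moduli}, $[\mathfrak X]=\pm[\mathfrak M]\times[T]$ and $\mu(\alpha)$ comes from the first factor. The class $\mu(\gamma_1)\cdots\mu(\gamma_n)$ comes from the second. Its value on $[T]$ is the determinant if $n=\nu$, and is zero otherwise.
\end{proof}

\begin{cor}\label{integral}
Restrict $SW^G_{\bar M_k,\bar\s}$ to products of $U$ and classes in $H_1(\bar M_k;\Z)$. The restriction is nontrivial modulo 2 if and only if $SW_{M,\s}$ is nontrivial modulo 2 and $m=[H^1(N;\Z)^G:\Lambda]$ is odd. If the action on $N$ has a fixed point, or if $\nu=0$, then $m=1$ and the $\gamma_i$ of Theorem \ref{main} can be chosen integral.
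\end{cor}
\begin{proof}
The subgroup $H^1(N;\Z)^G$ is a direct summand of $H^1(N;\Z)$, so every homomorphism from it to $\Z$ is given by an integral homology class. Hence the determinants arising from integral $\gamma_j$ are multiples of $m$, and $m$ itself occurs. Apply Theorem \ref{formula} and Lemma \ref{lattice}.
\end{proof}

\section{Examples of $N$}

A list of manifolds $N$ satisfying the hypotheses is given in \cite[Section 4]{S1}. We consider three, each with its unique Spin$^c$ structure, to show the role of $\Lambda$.

Let $\Z_k$, $k\ge2$, act on $N=S^4$ by rotations. Then $\nu=0$ and $\bar M_k$ is the sum of $k$ copies of $M$. Its ordinary Seiberg-Witten invariant vanishes, whereas $SW^{\Z_k}_{\bar M_k,\bar\s}=\pm SW_{M,\s}$.

Next attach two copies of $S^1\times S^3$ to $S^4$ along a free orbit of a rotation of order 2. The result $N$ has fixed points, and it has an invariant metric of positive scalar curvature by \cite{GL}. Let $\gamma'$ and $\gamma''$ be the two circles, interchanged by the action. The determinant in Theorem \ref{formula} is $\pm1$ for $\gamma'$, but it is $\pm2$ for the generator $\gamma'+\gamma''$ of $H_1(N;\Z)^G$. So even when there are fixed points, the formula cannot be stated for an arbitrary integral basis of $H_1(N;\R)^G$, as is done in \cite[Section 3]{S1}.

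Finally let $\Z_k$ act freely on $N=S^1\times S^3$ by rotating the circle, and let $M$ be a $K3$ surface with its spin structure. Invariant maps $N\to S^1$ have degree divisible by $k$ on the circle $\gamma$, so $m=k$. The moduli space $\mathfrak X$ has dimension one, and
$$SW^{\Z_k}_{\bar M_k,\bar\s}(\gamma)=\pm k,\qquad SW^{\Z_k}_{\bar M_k,\bar\s}(\gamma/k)=\pm1 .$$
This can also be seen on the quotient $K3\#(S^1\times S^3)$, where $\gamma$ wraps $k$ times around the generating loop. For even $k$ the invariant thus vanishes modulo 2 on all integral classes of $\bar M_k$, and the nonvanishing in Theorem \ref{main} needs the class $\gamma/k$ of the quotient.

\end{document}
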